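\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\numberwithin{equation}{section}

\begin{document}
\title[Regularisation Paths of Optimal Transport]{Projections onto the
  Birkhoff Polytope and the Regularisation Path of Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C31 (Primary) 49Q22, 90C20, 52B12, 68Q17 (Secondary)}

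\begin{abstract}
Let $\Pi$ be the Euclidean projection onto the polytope of $n\times n$
doubly stochastic matrices. It maps each ray to a polygonal curve,
which is the solution path of a quadratically regularised transport
problem between two uniform measures.

It is shown that this path can have $2^{\Omega(n)}$ breakpoints, with
one pair of points entering and leaving the support that many times.
This happens for the squared Euclidean distance in the plane, and also
for costs which take only the values $0$ and $1$. The bound is optimal
up to a factor $\log n$ in the exponent. The polynomial bound for
projection curves conjectured by Gupta, Mortagy and Pokutta thus fails
even for a totally unimodular $0/1$ polytope and a $0/1$ direction.

The second construction also shows that it is P-complete to decide
whether a given entry of the doubly stochastic matrix nearest to a
$0/1$ matrix is positive.
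\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the transportation problem with a
quadratic penalty,
\begin{equation}\label{eq:qot}
  \min_{X\in\cB_n}\ \langle C,X\rangle+\frac1{2\lambda}\sum_{i,j}X_{ij}^2 ,
\end{equation}
where $\cB_n$ is the Birkhoff polytope of $n\times n$ doubly stochastic
matrices and $C$ is a matrix of costs. The solution is a piecewise
affine function of $\lambda>0$, and the question is how many pieces it
can have.

\subsection{Background}

The quadratic penalty is a standard alternative to the entropic one in
optimal transport, because its solutions are sparse~\cite{BSR}.
Experiments suggest that the support shrinks steadily as $\lambda$
grows, which would leave room for only $O(n^2)$ pieces.
Gonz\'alez-Sanz, Nutz and Riveros Valdevenito~\cite{GNR} proved that the
support is monotone for $n\le4$, and that it need not be for $n\ge5$. A
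path-following algorithm for the related unbalanced problem is given
in~\cite{Chapel}. To my knowledge, no superpolynomial lower bound on the
number of pieces was known for~\eqref{eq:qot}, for any class of costs.

The solution of~\eqref{eq:qot} is an instance of a \emph{projection
curve} $\lambda\mapsto\Pi_P(x_0-\lambda w)$, where $\Pi_P$ is the
Euclidean projection onto a polytope $P$ and $x_0\in P$. Gupta, Mortagy
and Pokutta~\cite{GMP} give descent methods whose running-time bounds
depend on the number of breakpoints of such curves. They prove linear
bounds for the simplex and the cube, ask for wider classes of polytopes
with few breakpoints, and conjecture a bound polynomial in the number of
facets~\cite[\S2 and Appendix~B]{GMP}.

For unrestricted polytopes, the failure of this conjecture can already
be read off from earlier work, and no credit is claimed for it here.
Mairal and Yu~\cite{MY} constructed exponentially long paths for the
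Lasso, and by duality these give projection curves on very skew
parallelotopes; see also~\cite{GJM}. Exponential examples for parametric
network flows are due to Zadeh~\cite{Zadeh} for linear costs and to
Klimm and Warode~\cite{KW} for piecewise quadratic costs. In these
constructions the constraints or the cost functions are designed freely,
with numbers of exponentially different sizes. What remains is the
question for the standard polytopes of combinatorial optimisation with
their usual metric, and for small data. In~\eqref{eq:qot} the polytope,
the metric and the margins are all fixed, and only $C$ can be chosen.

\subsection{Main Results}

\begin{notation}
Write $\Pi$ for the Euclidean projection onto $\cB_n$. The solution
of~\eqref{eq:qot} is
$$X(\lambda)=\Pi(-\lambda C)=\Pi(x_0-\lambda C),$$
where $x_0$ is the barycentre of $\cB_n$. A \emph{breakpoint} is a value
$\lambda>0$ which has no neighbourhood on which $X$ is affine. An entry
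$(i,j)$ \emph{switches $N$ times} if there are $N$ pairwise disjoint
compact intervals in $(0,\infty)$ such that $X_{ij}$ is zero at one end
of each and positive at the other. This forces at least $N$ breakpoints
(Lemma~\ref{lemma:switch}).
\end{notation}

\subsubsection{Long paths}

The first result concerns the cost most often used in practice.

\begin{introthm}[cf.\ Theorem~\ref{thm:plane}]
For every $n\ge17$ there are points $x_1,\dots,x_n$ and $y_1,\dots,y_n$
in $\R^2$ such that, for $C_{ij}=\abs{x_i-y_j}^2$, some entry switches at
least $2^{n/8-3}$ times.
\end{introthm}

The second shows that large or finely tuned numbers are not needed.

\begin{introthm}[cf.\ Theorem~\ref{thm:zeroone}]
There is a constant $c>0$ such that, for every sufficiently large $n$,
there is a matrix $C\in\{0,1\}^{n\times n}$ for which some entry switches
at least $2^{cn}$ times within $0<\lambda\le1$.
\end{introthm}

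For comparison, $\cB_n$ has at most $n^2$ facets, and no cost matrix
gives more than $2^{O(n\log n)}$ breakpoints (Remark~\ref{rmk:upper}).

\subsubsection{A single projection}

The linear assignment problem with $0/1$ costs has a fast randomised
parallel algorithm~\cite{KUW}. The classical P-completeness theorem for
network flows~\cite{GSS} uses exponentially large capacities. With the
quadratic penalty, P-completeness already occurs for $0/1$ data.

\begin{introthm}[cf.\ Theorem~\ref{thm:pcomplete}]
Given $A\in\{0,1\}^{n\times n}$ and a pair $(i,j)$, it is P-complete
under logspace reductions to decide whether $\Pi(A)_{ij}>0$.
\end{introthm}

These are statements about exact solutions. The entries involved can be
exponentially small, and nothing is claimed about approximation to a
fixed accuracy.

\subsection{Methods and Outline}

A solution of~\eqref{eq:qot} is certified by potentials on the rows and
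columns. It can therefore be read as a current in a network of diodes
and unit resistors, as in Dennis~\cite{Dennis}. The difficulty is that
every row and column has to carry one unit of mass, and this background
flow would drown the small signals on which a long path depends. Both
constructions use subgraphs which absorb the background flow while
producing \emph{exactly} zero potential difference between their
terminals.

\subsubsection{Part \ref{part:plane}}

Section~\ref{sec:potentials} recalls the optimality conditions.
Section~\ref{sec:braess} transfers a nested Braess network to the
Birkhoff polytope; the idea of obtaining long paths from nested Braess
networks is taken from~\cite{KW}. Section~\ref{sec:plane} uses
Steinitz's theorem to turn the resulting costs into squared distances.

\subsubsection{Part \ref{part:zeroone}}

Section~\ref{sec:networks} introduces diode networks which imitate
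layered piecewise linear maps, and states that they occur in projections
of $0/1$ matrices. That resistive networks with freely chosen
conductances can approximate such maps is a theorem of Scellier and
Mishra~\cite{SM}. Here all the edges are identical, and the error is
controlled relative to a signal which decays from layer to layer.
Section~\ref{sec:applications} derives the last two theorems, one of
them by the familiar device of iterating a tent map (see for
instance~\cite{Telgarsky}). The two propositions on which they rest are
proved in Section~\ref{sec:proofs}, and Section~\ref{sec:questions}
lists what remains open.

\part{Squared Distances in the Plane}\label{part:plane}

\section{Summary of Notation for Part \ref{part:plane}}

\begin{description}
\item[$t_+$] The number $\max(t,0)$.
\item[$p$] A potential: a real function on the disjoint union of the
  rows and the columns.
\item[$D_k$] The nested Braess network, with source $s_k$ and sink $t_k$.
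\item[$\gamma$] The costs on the arcs of $D_k$, or on the edges of $G_k$.
\item[$V_k(I)$] The voltage of an equilibrium of value $I$ on $D_k$.
\item[$G_k$] The bipartite graph built from $D_k$.
\end{description}

\section{The Regularised Transportation Problem}\label{sec:potentials}

\subsection{Potentials}

Throughout, the two vertex classes of a bipartite graph are called
\emph{rows} and \emph{columns}. The following criterion is standard.

\begin{lemma}\label{lemma:kkt}
A matrix $X\in\cB_n$ equals $\Pi(-\lambda C)$ if and only if there is a
potential $p$ such that, for every row $i$ and column $j$,
\begin{equation}\label{eq:kkt}
  X_{ij}=(p_i-p_j-\lambda C_{ij})_+ .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:kkt} holds and let $Y\in\cB_n$. As $X$ and $Y$
have the same margins,
$$\langle X+\lambda C,Y-X\rangle
 =\sum_{i,j}(X_{ij}+\lambda C_{ij}-p_i+p_j)(Y_{ij}-X_{ij}).$$
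In each term the first factor is non-negative, and it vanishes if
$X_{ij}>0$. The sum is therefore non-negative, which characterises the
projection. The converse is the Karush--Kuhn--Tucker theorem for linear
constraints.
\end{proof}

In particular, $X(\lambda)$ is unchanged when a matrix of the form
$(u_i+v_j)$ is added to $C$.

\subsection{Breakpoints}

\begin{lemma}\label{lemma:switch}
If an entry switches $N$ times, then there are at least $N$ breakpoints.
\end{lemma}
\begin{proof}
Suppose that one of the $N$ intervals contains no breakpoint. Then
$X_{ij}$ is affine and non-negative on an open interval containing it.
Since $X_{ij}$ vanishes at a point of that open interval, it vanishes on
all of it, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:upper}
By~\eqref{eq:kkt}, the support of $X(\lambda)$ is determined by the signs
of $n^2$ linear forms in the $2n+1$ variables $(p,\lambda)$. There are
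$2^{O(n\log n)}$ such sign patterns. The values of $\lambda$ which give a
fixed support form an interval on which $X$ is affine~\cite[\S3]{GNR}.
Hence there are always at most $2^{O(n\log n)}$ breakpoints.
\end{rmk}

\section{The Braess Networks}\label{sec:braess}

\subsection{Equilibria}

The acyclic network $D_k$ has nodes $s_0,\dots,s_k$ and $t_0,\dots,t_k$.
It has a \emph{central arc} $s_0\to t_0$ of cost $0$ and, for
$1\le j\le k$, the arcs
\begin{align*}
 &s_j\to s_{j-1},\quad t_{j-1}\to t_j &&\text{of cost }0,\\
 &s_j\to t_{j-1},\quad s_{j-1}\to t_j &&\text{of cost }8^{j-1}.
\end{align*}
The cost of an arc $a$ is written $\gamma_a$.

\begin{dfn}
An \emph{equilibrium of value $I$} on $D_k$ is a non-negative flow $f$ of
value $I$ from $s_k$ to $t_k$, together with numbers $\pi(v^\inn)$ and
$\pi(v^\out)$ for each node $v$, such that
\begin{enumerate}
\item $\pi(v^\inn)-\pi(v^\out)$ is the amount of flow passing through
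  $v$ (this amount is $I$ for $s_k$ and $t_k$);
\item $f_a=(\pi(u^\out)-\pi(v^\inn)-\gamma_a)_+$ for every arc
  $a=u\to v$.
\end{enumerate}
Its \emph{voltage} is $\pi(s_k^\out)-\pi(t_k^\inn)$.
\end{dfn}

\begin{prop}\label{prop:braess}
For each $k\ge0$ there are a number $I_k>0$ and a family of equilibria on
$D_k$, one for each value $I\in[0,I_k]$, with the following properties.
\begin{enumerate}
\item The voltage $V_k(I)$ is continuous and strictly increasing, with
  $V_k(0)=0$ and $V_k(I_k)+2I_k=8^k$.
\item There are values $0=I^0<I^1<\dots<I^{2^k}=I_k$ at which the flow on
  the central arc is alternately $0$ and $1/3$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k=0$, take $I_0=1/3$ and $V_0(I)=I$.

Assume the statement for $k$. Take the equilibrium of value
$\mu\in[0,I_k]$, put $U=V_k(\mu)$, and add a constant to $\pi$ so that
$\pi(s_k^\out)=U/2=-\pi(t_k^\inn)$. For $\eta\ge0$, extend the flow to
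$D_{k+1}$ by giving the two new arcs of cost $0$ the flow $\mu+\eta$, and
the two new arcs of cost $8^k$ the flow $\eta$. The new value is
$\mu+2\eta$. The numbers $\pi(s_k^\inn)$ and $\pi(t_k^\out)$ play no part
in the condition for any arc of $D_k$, so they may be redefined. Put
\begin{align*}
 \pi(s_k^\inn)&=-\pi(t_k^\out)=U/2+(\mu+\eta),\\
 \pi(s_{k+1}^\out)&=-\pi(t_{k+1}^\inn)=U/2+2(\mu+\eta),
\end{align*}
and define $\pi(s_{k+1}^\inn)$ and $\pi(t_{k+1}^\out)$ by the node
condition. All the conditions now hold, except possibly those for the
two arcs of cost $8^k$. Both of these read
$$\eta=(U+2\mu+2\eta-8^k)_+ .$$
Since $U+2\mu\le8^k$, this is satisfied by $\eta=0$ and by
$\eta=8^k-U-2\mu$. The corresponding pairs (value, voltage) are
$$(\mu,\ U+4\mu)\qquad\text{and}\qquad
  (2\cdot8^k-2U-3\mu,\ \ 4\cdot8^k-3U-4\mu).$$

The two solutions agree when $\mu=I_k$. Let $\mu$ rise from $0$ to $I_k$
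along the first, and then fall back to $0$ along the second. Value and
voltage both increase continuously and strictly, from $(0,0)$ to
$(2\cdot8^k,4\cdot8^k)$. This proves~(1) for $k+1$. The flows on $D_k$
are run through once forwards and once backwards, which proves~(2).
\end{proof}

\subsection{The Bipartite Graph}

The graph $G_k$ is built as follows.
\begin{itemize}
\item Each node $v$ of $D_k$ gives a row $v^\out$ and a column $v^\inn$.
  They are joined by three paths of length three, whose inner vertices
  are new.
\item Each arc $a=u\to v$ gives an edge $u^\out v^\inn$ of cost
  $\gamma_a$.
\item There is one further row $e^\out$ and one further column $e^\inn$,
  with the edges $e^\out s_k^\inn$, $t_k^\out e^\inn$ and $e^\out e^\inn$.
\end{itemize}
The edges in the first and third items have cost $0$. There are $8k+9$
rows and as many columns.

\begin{prop}\label{prop:sparse}
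Let $k\ge1$, and let $G$ be the union of $G_k$ with any number of
isolated edges of cost $0$. There is a number $L$ such that, if
$C=\gamma$ on the edges of $G$ and $C\ge L$ elsewhere, then the entry
$(s_0^\out,t_0^\inn)$ switches $2^{k-1}$ times.
\end{prop}
\begin{proof}
Take the equilibrium $(f,\pi)$ of value $I>0$, and put
$$\lambda=\lambda(I)=\frac1{V_k(I)+5I},\qquad F=\lambda I\le\frac15 .$$
Let $X=\lambda f$ on the edges which come from arcs, and let
$p=\lambda\pi$ on the vertices $v^\inn$ and $v^\out$. Then~\eqref{eq:kkt}
holds on these edges.

Let $F_v\le F$ be $\lambda$ times the flow through $v$. Give the edges of
each of the three paths at $v$ the entries
$$\frac{1-F_v}3,\qquad\frac{2+F_v}3,\qquad\frac{1-F_v}3 .$$
All the margins at the vertices of these paths are then $1$, once the
edges at $e^\out$ and $e^\inn$ below are included. The alternating sum of
the three entries is $-F_v=p(v^\out)-p(v^\inn)$. So $p$ extends to the
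inner vertices in such a way that~\eqref{eq:kkt} holds along the paths.

Give $e^\out s_k^\inn$ and $t_k^\out e^\inn$ the entry $F$, and give
$e^\out e^\inn$ the entry $1-F$. Put $p(e^\out)=p(s_k^\inn)+F$ and
$p(e^\inn)=p(t_k^\out)-F$. Then
$$p(e^\out)-p(e^\inn)=\lambda V_k(I)+4F=1-F,$$
as required. Give each isolated edge the entry $1$ and the potentials
$\pm1/2$, and let $X$ be zero off $G$.

Thus $X\in\cB_n$, and \eqref{eq:kkt} holds on $G$. It holds off $G$ as
soon as $\lambda L\ge\max(p_i-p_j)$. Choose $L$ so that this is true for
the finitely many values $I^1,\dots,I^{2^k}$. As $\lambda(I)$ is strictly
decreasing, the intervals $[\lambda(I^{2h}),\lambda(I^{2h-1})]$ for
$1\le h\le2^{k-1}$ are disjoint, and each gives a switch.
\end{proof}

\begin{example}
Let $k=1$, and forbid the pairs outside $G_1$. The first solution in the
proof of Proposition~\ref{prop:braess} gives $\lambda=1/(10\mu)$, and the
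second gives $\lambda=1/(14-32\mu)$. The central entry $\lambda\mu$ is
therefore $1/10$ for $\lambda\ge3/10$, and $(14\lambda-1)/32$ for
$1/14\le\lambda\le3/10$.
\end{example}

\section{Realisation in the Plane}\label{sec:plane}

\subsection{Statement and Application}

A graph is \emph{$2$-degenerate} if each of its non-empty subgraphs has a
vertex of degree at most two.

\begin{prop}\label{prop:plane}
Let $G$ be a planar, $2$-degenerate bipartite graph with no $4$-cycles
and no isolated vertices. Let $\gamma$ be any real function on its edges,
and let $L\in\R$. Then there are points $x_i,y_j\in\R^2$ and numbers
$u_i,v_j$, indexed by the rows and columns, such that
$\abs{x_i-y_j}^2-u_i-v_j$ equals $\gamma_{ij}$ if $ij$ is an edge, and is
at least $L$ otherwise.
\end{prop}

\begin{thm}\label{thm:plane}
For every $n\ge17$ there are points $x_1,\dots,x_n$ and $y_1,\dots,y_n$
in $\R^2$ such that, for $C_{ij}=\abs{x_i-y_j}^2$, some entry switches at
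least $2^{n/8-3}$ times.
\end{thm}
\begin{proof}
Let $k=\lfloor(n-9)/8\rfloor$, so that $k\ge1$ and $k-1\ge n/8-3$. Add
isolated edges to $G_k$ until it has $n$ rows. By
Propositions~\ref{prop:sparse} and~\ref{prop:plane}, it is enough to
check that $G_k$ is planar, is $2$-degenerate and has no $4$-cycles.

The network $D_k$ has a plane drawing with $s_k$ and $t_k$ on the outer
face: inductively, draw $D_{k-1}$ inside the quadrilateral
$s_ks_{k-1}t_kt_{k-1}$. A return arc $t_k\to s_k$ can then be added. Now
each $s_j$ has just one incoming arc, and each $t_j$ has just one
outgoing arc. Separating $v^\inn$ from $v^\out$ therefore amounts to
subdividing an arc. So $G_k$ is obtained by subdividing edges and adding
parallel ones, and it is planar.

Delete the inner vertices of the triples of paths. Among the remaining
edges, those of the form $s_i^\out t_j^\inn$ form a single path, those at
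$e^\out$ and $e^\inn$ form a path disjoint from it, and each of the
others has an end of degree one. What is left is thus a forest. The
deleted vertices have degree two, so $G_k$ is $2$-degenerate. A $4$-cycle
would have to consist of one of the paths at some node $v$ and an edge
$v^\out v^\inn$, and there is no such edge.
\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}

Steinitz's theorem~\cite{SR} is used in the following form. Suppose that
the $2$-sphere is given the structure of a finite regular cell complex in
which two distinct closed faces meet in the empty set, a single vertex or
a single edge. Then the complex is isomorphic to the boundary of a convex
$3$-polytope.

\subsubsection{A polytope}

Draw $G$ on the sphere with polygonal edges. Thicken the star of each
column $j$ to a closed polygonal disc $Z_j$ which has the neighbours of
$j$ on its boundary and contains no other row. Do this so that two discs
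meet only in common neighbours. There are no $4$-cycles, so two discs
meet in at most one point.

Triangulate the sphere so that the rows are vertices and the discs are
subcomplexes, and subdivide barycentrically once. A simplex whose
vertices all lie in $Z_j$ now lies in $Z_j$. Hence a triangle not
contained in $Z_j$ meets it in the empty set, a vertex or an edge. The
discs and the triangles outside them therefore satisfy the hypothesis of
Steinitz's theorem. This gives a polytope with a vertex for each row and
a facet for each column, the two being incident exactly when they are
adjacent in $G$.

Choose a facet which does not come from a column, and a point beyond this
facet and beneath all the others. Apply a projective transformation which
keeps the polytope bounded and sends this point to infinity in the upward
vertical direction. All the other facets become lower facets. Write the
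vertex of row $i$ as $(x_i,a_i)\in\R^2\times\R$, and the plane of column
$j$ as the graph of $x\mapsto2\langle x,y_j\rangle-b_j$. Then
$$H_{ij}=a_i+b_j-2\langle x_i,y_j\rangle$$
is zero on the edges of $G$ and positive elsewhere. The lower facets are
the pieces of the graph of a convex function. Consequently the $x_i$ are
distinct, and so are the $y_j$.

\subsubsection{Perturbation}

At this configuration, the map $(x,a,y,b)\mapsto(H_{ij})_{ij\in G}$ is a
submersion. Indeed, suppose that $\sum\omega_{ij}\,dH_{ij}=0$ with
$\omega\ne0$. The edges with $\omega_{ij}\ne0$ form a subgraph which has
a vertex of degree one or two. If this vertex is a row $i$, the
derivatives with respect to $(a_i,x_i)$ give
$\sum_j\omega_{ij}(1,-2y_j)=0$. This is impossible for one or two
distinct points $y_j$. The case of a column is symmetric.

It follows that, for all small $\varepsilon>0$, there is a nearby
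configuration with $H=\varepsilon^2\gamma$ on the edges and $H\ge h$
elsewhere, where $h>0$ does not depend on $\varepsilon$. Take
$\varepsilon$ so small that $h/\varepsilon^2\ge L$. Divide the $x_i,y_j$
by $\varepsilon$ and the $a_i,b_j$ by $\varepsilon^2$, and then put
$u_i=\abs{x_i}^2-a_i$ and $v_j=\abs{y_j}^2-b_j$. \qed

\part{Zero--One Costs}\label{part:zeroone}

\section{Summary of Notation for Part \ref{part:zeroone}}

\begin{description}
\item[$\norm{\cdot}$] The maximum norm.
\item[$\Delta$] The number $12$, a bound for degrees.
\item[$g$] An integer, at least $10^4$, which controls the accuracy.
\item[$m,d,q$] The integers $m=4g^2+2$, $d=3g^2+1$ and $q=12g^2+7$. Thus
  $q=3m+1=4d+3$.
\item[$\beta$] The number $1/q$.
\item[$\rho$] The number $2+2/m+1/(md)$, which lies between $2$ and $3$.
\item[$\kappa$] The number $\rho/(4g)$, which is less than $1/g$.
\item[$V_\ell,\Phi_\ell$] The layers and the maps of a program.
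\item[$P_\alpha,J_\alpha$] The potential and the total diode current of a
  rail $\alpha$.
\item[$z^\ell,w^\ell$] The signal and the imbalance in layer $\ell$.
\end{description}

\section{Diode Networks}\label{sec:networks}

\subsection{Programs}

\begin{dfn}
A \emph{program} consists of finite sets $V_0,\dots,V_L$ and maps
$\Phi_\ell\colon\R^{V_{\ell-1}}\to\R^{V_\ell}$ of the form
$$\Phi_\ell(z)_v=\sum_{u\in V_{\ell-1}}
   \bigl(a^+_{vu}(z_u)_++a^-_{vu}(-z_u)_+\bigr),
   \qquad a^\pm_{vu}\in\{-1,0,1\}.$$
The elements of $V_0$ are called \emph{sources}, and those of the other
layers are called \emph{cells}. It is required that $a^-_{vu}=0$ when $u$
is a source. It is also required that each cell is the first index of at
most $\Delta$ non-zero coefficients, and the second index of at most
$\Delta$.
\end{dfn}

Sources will only take non-negative values. Each $\Phi_\ell$ is
$\Delta$-Lipschitz. A term $\pm z_u$ or $\pm\abs{z_u}$ uses at most two
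coefficients.

\subsection{Equilibria}

Give each cell $v$ two \emph{rails} $v+$ and $v-$, and give each source
$u$ a single rail $u+$. For each non-zero coefficient $a^\sigma_{vu}$,
join $u\sigma$ by a \emph{diode} to $v-$ if the coefficient is $1$, and
to $v+$ if it is $-1$. Two rails are joined by at most one diode.

Given a real number $P_\alpha$ for each rail $\alpha$, the \emph{current}
of the diode $\{\alpha,\alpha'\}$ is $(P_\alpha+P_{\alpha'})_+$. The sum
of the currents of the diodes at $\alpha$ is written $J_\alpha$. Call $P$
an \emph{equilibrium} if, for every cell $v$ and sign $\sigma$,
\begin{equation}\label{eq:cell}
  2gP_{v\sigma}+(q-g)(P_{v+}+P_{v-})+\rho J_{v\sigma}=0 .
\end{equation}
The vector of values of $P$ at the sources is its \emph{input}.

For a fixed input, \eqref{eq:cell} says that $P$ minimises the strongly
convex function
$$\sum_{\text{cells }v}\Bigl(gP_{v+}^2+gP_{v-}^2
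   +\frac{q-g}2(P_{v+}+P_{v-})^2\Bigr)
   +\frac\rho2\sum_{\text{diodes}}(P_\alpha+P_{\alpha'})_+^2 .$$
So each input has a unique equilibrium, which depends continuously on it.
A positive multiple of an equilibrium is an equilibrium.

For $v\in V_\ell$ with $\ell\ge1$, define the \emph{signal} and the
\emph{imbalance} by
$$z^\ell_v=\frac{P_{v+}-P_{v-}}{2\kappa^\ell},\qquad
  w^\ell_v=\frac{P_{v+}+P_{v-}}{2\kappa^\ell}.$$
Let $z^0$ be the input, and put $w^0=0$.

\subsection{Statements}

The first proposition says that the signals follow the program. Its
constants do not depend on the number of layers.

\begin{prop}[Simulation]\label{prop:sim}
There is an absolute constant $K\ge100$ with the following property. Let
$0<\varepsilon\le1$ and $g\ge(K/\varepsilon)^2$. Suppose that an
equilibrium satisfies
\begin{equation}\label{eq:hyp}
  \norm{z^\ell}\le4y,\qquad\norm{w^\ell}\le y/\sqrt g
\end{equation}
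for some $\ell\ge0$ and some $y>0$.
\begin{enumerate}
\item If $\ell+2\le L$, then
  $$\norm{z^{\ell+2}-\Phi_{\ell+2}\Phi_{\ell+1}(z^\ell)}\le\varepsilon y,
    \qquad\norm{w^{\ell+2}}\le\varepsilon y/\sqrt g .$$
\item If $u\in V_\ell$ and $\abs{z^\ell_u}\ge y/2$, then a diode from
  $u+$ to layer $\ell+1$ has positive current if and only if
  $z^\ell_u>0$.
\end{enumerate}
\end{prop}

The second says that diode currents are entries of projections. A square
matrix will be said to \emph{display} an equilibrium if each diode is
assigned an entry, and these entries are a common positive multiple of
the currents.

\begin{prop}[Realisation]\label{prop:real}
Consider a program with $N\ge1$ cells and one or two sources. If there is
a second source, assume that it meets at most $\Delta$ diodes. Then there
are a square $0/1$ matrix $A$ of order $O(g^4N)$ and a fixed assignment
of entries to diodes for which the following hold.
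\begin{enumerate}
\item If there is one source, then $\Pi(A)$ displays the equilibrium with
  input $1$, and vanishes wherever $A$ does.
\item If there are two sources, there is a continuous injective map
  $\lambda\colon[0,4]\to(0,1]$ such that $\Pi(\lambda(\theta)A)$ displays
  the equilibrium with input $(1,\theta)$. This remains true if $A$ is
  replaced by its direct sum with an all-ones matrix of any order
  $s\ge3$.
\end{enumerate}
The matrix and the assignment can be computed in logarithmic space from
the program and from $g$ written in unary.
\end{prop}

The proofs are in Section~\ref{sec:proofs}.

\section{Applications to the Birkhoff Polytope}\label{sec:applications}

In both applications the program is a sequence of \emph{blocks} of two
layers each, followed by one output layer.

\subsection{Long Paths}

\begin{thm}\label{thm:zeroone}
There is a constant $c>0$ such that, for every sufficiently large $n$,
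there is a matrix $C\in\{0,1\}^{n\times n}$ for which some entry switches
at least $2^{cn}$ times within $0<\lambda\le1$.
\end{thm}
\begin{proof}
Put $\varepsilon=1/10$ and $g=\lceil(10K)^2\rceil$. Consider the following
program with two sources and $T$ blocks. The first block computes
$$(z_1,z_2)\longmapsto(z_2-2z_1,\ z_1)$$
on non-negative inputs, and each later block computes
$$(x,y)\longmapsto(4\abs x-2y,\ y).$$
In each block, the first layer makes the required number of copies of
each coordinate, and the second layer forms the sums. The degree bound
$\Delta=12$ is respected. The output layer has one cell, which computes
$x_+$ by means of a single \emph{output diode}.

Take the equilibrium with input $(1,\theta)$ and write
$z^{2j}=(x_j,y_j)$. These are continuous functions of $\theta\in[0,4]$.
Call a compact interval \emph{$j$-good} if
$$y_j>0,\qquad\abs{x_j}\le y_j,\qquad\norm{w^{2j}}\le y_j/\sqrt g$$
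throughout it, and if $x_j/y_j$ equals $1$ at one end and $-1$ at the
other. The claim is that, for $1\le j\le T$, there are $2^{j-1}$ disjoint
$j$-good intervals.

For $j=1$, apply Proposition~\ref{prop:sim}(1) with $\ell=0$ and $y=1$.
It gives
$$\abs{x_1-(\theta-2)}\le\tfrac1{10},\qquad\abs{y_1-1}\le\tfrac1{10},
  \qquad\norm{w^2}\le y_1/\sqrt g .$$
So $x_1/y_1$ is less than $-1$ at $\theta=0$ and greater than $1$ at
$\theta=4$. By continuity there is a $1$-good interval.

On a $j$-good interval with $j<T$, apply the proposition with $\ell=2j$
and $y=y_j$. It gives
$$\bigl|x_{j+1}-(4\abs{x_j}-2y_j)\bigr|\le y_j/10,\qquad
  \abs{y_{j+1}-y_j}\le y_j/10,$$
and $\norm{w^{2j+2}}\le y_{j+1}/\sqrt g$. Thus $x_{j+1}/y_{j+1}$ is at
least $19/11$ at both ends. It is at most $-19/11$ at a point where
$x_j=0$. On each side of this point there is a $(j+1)$-good subinterval,
and the two are disjoint. This proves the claim.

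By Proposition~\ref{prop:sim}(2), the output diode has positive current
at one end of each $T$-good interval and zero current at the other. Let
$A$ and $\lambda(\theta)$ be given by Proposition~\ref{prop:real}(2), and
put $C_{ij}=1-A_{ij}$. Then $\Pi(-\lambda C)=\Pi(\lambda A)$. The map
$\lambda(\theta)$ is continuous and injective, so it carries the $T$-good
intervals to disjoint intervals, and ends to ends. The entry of the
output diode therefore switches $2^{T-1}$ times.

Since $g$ is an absolute constant, $A$ has order at most $K'T$ for an
absolute constant $K'$. Given $n$, take $T=\lfloor(n-3)/K'\rfloor$ and
complete $A$ to order $n$ with an all-ones block.
\end{proof}

\subsection{P-completeness}

\begin{thm}\label{thm:pcomplete}
Given $A\in\{0,1\}^{n\times n}$ and a pair $(i,j)$, it is P-complete
under logspace reductions to decide whether $\Pi(A)_{ij}>0$.
\end{thm}
\begin{proof}
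The problem is in P, because convex quadratic programs with rational data
can be solved exactly in polynomial time~\cite{KTK}.

For hardness, reduce from the evaluation of a circuit of binary AND and
OR gates, which is P-complete~\cite{Goldschlager}. Represent true by $1$
and false by $-1$, so that the gates become $\min$ and $\max$. Form a
program with one source. Its first block maps the input $1$ to the vector
of inputs of the circuit. Then comes one block for each gate, in
topological order. This block keeps all the coordinates and appends the
value of the gate. If the arguments of the gate are $z_a$ and $z_b$, its
first layer appends $e=z_b-z_a$, and its second replaces $e$ by
$$z_a+e_+=\max(z_a,z_b)\qquad\text{or}\qquad z_a-(-e)_+=\min(z_a,z_b).$$
Each gate block is $1$-Lipschitz. The output layer reads the positive
part of the output of the circuit through one diode.

Let $T$ be the number of blocks. Put $\varepsilon=1/(2T)$ and
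$g=\lceil2K\rceil^2T^2$. Proposition~\ref{prop:sim}(1), with $y=1$, shows
by induction on $j$ that $z^{2j}$ is within $j\varepsilon\le1/2$ of the
correct vector of signs, and that $\norm{w^{2j}}\le1/\sqrt g$. By
Proposition~\ref{prop:sim}(2), the output diode has positive current
exactly when the circuit evaluates to true.
Proposition~\ref{prop:real}(1) completes the reduction.
\end{proof}

\begin{rmk}
In these instances $\Pi(A)$ is supported on the bipartite graph defined
by $A$. It is therefore the fractional perfect matching of least
Euclidean norm in that graph. So it is also P-complete to decide whether
this fractional matching uses a given edge of an unweighted graph.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:sim}}

Let $M_\ell$ be the largest value of $\abs{P_\alpha}$ in layer $\ell$,
and put $M_{L+1}=0$. For a cell $v$, put $S_v=J_{v+}+J_{v-}$. Subtracting
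and adding the two equations~\eqref{eq:cell} at $v$ gives
\begin{equation}\label{eq:modes}
  \frac{P_{v+}-P_{v-}}2=\kappa(J_{v-}-J_{v+}),\qquad
  \frac{P_{v+}+P_{v-}}2=-\kappa\,\frac gq\,S_v .
\end{equation}
In particular, $\abs{P_{v\sigma}}\le2\kappa S_v$.

\begin{lemma}\label{lemma:decay}
For $1\le\ell\le L$ and $v\in V_\ell$, one has
$$M_\ell\le\frac{4\Delta}g\,M_{\ell-1}\le\frac13M_{\ell-1},\qquad
  S_v\le2\Delta M_{\ell-1}.$$
\end{lemma}
\begin{proof}
Use downward induction on $\ell$, so that $M_{\ell+1}\le M_\ell$. The
cell $v$ has at most $\Delta$ diodes to each adjacent layer. Hence
$$S_v\le\Delta(M_{\ell-1}+M_\ell)+\Delta(M_\ell+M_{\ell+1})
     \le\Delta M_{\ell-1}+3\Delta M_\ell .$$
It follows that $M_\ell\le(2\Delta/g)(M_{\ell-1}+3M_\ell)$. Since
$g\ge12\Delta$, this gives the bounds on $M_\ell$. The bound on $S_v$
then follows from the display.
\end{proof}

Put $N_\ell=M_\ell/\kappa^\ell$, so that
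$N_\ell\le\norm{z^\ell}+\norm{w^\ell}$. As $g/q\le1/g$, the lemma
and~\eqref{eq:modes} give, for $\ell\ge1$,
\begin{equation}\label{eq:size}
  N_\ell\le4\Delta N_{\ell-1},\qquad
  \norm{w^\ell}\le\frac{2\Delta}g\,N_{\ell-1}.
\end{equation}

Next consider $J_{v-}-J_{v+}$ for $v\in V_\ell$. Omit the diodes to layer
$\ell+1$, and replace the current of each diode from a rail $u\sigma$ in
layer $\ell-1$ by $(P_{u\sigma})_+$. This changes the expression by at
most $3\Delta M_\ell\le12\Delta^2M_{\ell-1}/g$, and turns it into
$\sum_{u,\sigma}a^\sigma_{vu}(P_{u\sigma})_+$. Now
$P_{u\sigma}=\kappa^{\ell-1}(\sigma z^{\ell-1}_u+w^{\ell-1}_u)$, so
\eqref{eq:modes} gives
\begin{equation}\label{eq:error}
  \norm{z^\ell-\Phi_\ell(z^{\ell-1})}
  \le\Delta\norm{w^{\ell-1}}+\frac{12\Delta^2}g\,N_{\ell-1}.
\end{equation}

Assume~\eqref{eq:hyp}, so that $N_\ell\le5y$. In what follows, the
implied constants are absolute. By~\eqref{eq:size}, $N_{\ell+1}=O(y)$,
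and both $\norm{w^{\ell+1}}$ and $\norm{w^{\ell+2}}$ are $O(y/g)$. So the
errors~\eqref{eq:error} in layers $\ell+1$ and $\ell+2$ are
$O(y/\sqrt g)$. Since $\Phi_{\ell+2}$ is $\Delta$-Lipschitz, there is an
absolute constant $K\ge100$ such that
$$\norm{z^{\ell+2}-\Phi_{\ell+2}\Phi_{\ell+1}(z^\ell)}\le Ky/\sqrt g,
  \qquad\norm{w^{\ell+2}}\le Ky/g .$$
As $K/\sqrt g\le\varepsilon$, this proves~(1).

In~(2), the number $P_{u+}=\kappa^\ell(z^\ell_u+w^\ell_u)$ has the sign
of $z^\ell_u$, and its modulus is at least $\kappa^\ell y/4$. By
Lemma~\ref{lemma:decay}, the potential at the other end of the diode has
modulus at most $(4\Delta/g)\cdot5\kappa^\ell y<\kappa^\ell y/4$. The sum
of the two therefore has the sign of $z^\ell_u$. \qed

\subsection{Wires}

A \emph{wire} from a row $r$ to a column $c$ has the following new
vertices: a column $c'$, a set $R$ of $m$ rows, a set $Q$ of $m$ columns,
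and a row $r'$. Its edges are
\begin{itemize}
\item the two \emph{outer edges} $rc'$ and $r'c$;
\item all the edges between $R$ and $c'$, and all those between $r'$ and
  $Q$;
\item a $d$-regular circulant bipartite graph between $R$ and $Q$.
\end{itemize}
All these edges have cost $0$. The next lemma says that a wire behaves as
a resistor of resistance $\rho$, except that it carries an extra mass
$\beta$ with no drop in potential.

\begin{lemma}\label{lemma:wire}
Suppose that $\abs{p_r},\abs{p_c}\le\beta$, and put $I=(p_r-p_c)/\rho$.
Then $p$ extends to the new vertices, with $\abs p\le3\beta$, so that the
following hold. The differences $X_{ij}=p_i-p_j$ are positive on the
edges of the wire, they sum to $1$ at each new vertex, and they equal
$\beta+I$ on the two outer edges.
\end{lemma}
\begin{proof}
Give the outer edges the entry $\beta+I$, the edges in the second item
the entry $3\beta-I/m$, and those in the third the entry $4\beta+I/(md)$.
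These are positive because $\abs I<\beta$. The margins at $c'$ and $r'$
are $(3m+1)\beta=1$, and those in $R$ and $Q$ are $(4d+3)\beta=1$.

Along $r,c',R,Q,r',c$ the alternating sum of the entries is
$$2(\beta+I)-2\Bigl(3\beta-\frac Im\Bigr)+\Bigl(4\beta+\frac I{md}\Bigr)
  =\rho I=p_r-p_c .$$
So the entries are the differences of a potential which is constant on
$R$ and on $Q$. Its values at $c',R,Q,r'$ are $-\beta,2\beta,-2\beta,\beta$
respectively, plus in each case a number between $p_r$ and $p_c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

\subsubsection{The graph}

Call the rails of the sources $1$ and $2$. Take a row $r_\alpha$ and a
column $c_\alpha$ for each rail $\alpha$, and add the following.
\begin{itemize}
\item For each diode $\{\alpha,\alpha'\}$, the edges
  $r_\alpha c_{\alpha'}$ and $r_{\alpha'}c_\alpha$. One of the two is
  assigned to the diode.
\item For each cell $v$ and sign $\sigma$, a set of $q$ wires from
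  $r_{v\sigma}$. Of these, $g$ go to $c_{v\sigma}$, and $q-g$ go to the
  column of the other rail of $v$.
\item A set of $q-1$ wires from $r_1$ to $c_1$.
\item If there is a second source, $m+1$ wires from $r_2$ to $c_2$, a new
  row $r_*$, a new column $c_*$, and the edges $r_2c_*$ and $r_*c_2$. The
  pair $r_*c_*$ is \emph{not} an edge.
\end{itemize}
The result is a simple bipartite graph with equally many rows and
columns, namely $O(qmN)=O(g^4N)$ of each. Let $A$ be its biadjacency
matrix. It can be written down with a bounded number of counters, and so
in logarithmic space. Put $C_{ij}=1-A_{ij}$, so that
$\Pi(\lambda A)=\Pi(-\lambda C)$.

\subsubsection{The potential}

Take the equilibrium with input $1$ or $(1,\theta)$, and let
$J_1^\circ\ge0$ be its total current at the rail $1$. Multiply the
equilibrium by
$$a=\frac{\beta}{2(q-1)/\rho+J_1^\circ}\le\frac{\beta\rho}{6m},$$
and write $P$ and $J$ for the result. By Lemma~\ref{lemma:decay},
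$\abs{P_\alpha}\le4a\le\beta$ for every rail. Put
$$p(r_\alpha)=P_\alpha,\qquad p(c_\alpha)=-P_\alpha,$$
and extend $p$ over the wires by Lemma~\ref{lemma:wire}.

If there is one source, put $\lambda=1$. If there are two, put
\begin{equation}\label{eq:lambda}
  \lambda=1-2\beta-2P_2-\frac{6(m+1)}\rho\,P_2-3J_2,
\end{equation}
and let $p(r_*)=-p(c_*)=(1+\lambda-P_2)/3$. The last three terms
subtracted in~\eqref{eq:lambda} are non-negative, and they are at most
$2\beta$, $5\beta$ and $6\Delta\beta$ respectively. Hence
$1-81\beta\le\lambda\le1$. If an all-ones block of order $s\ge3$ has been
added, give its rows the potential $1/(2s)$ and its columns $-1/(2s)$.

Define $X$ by~\eqref{eq:kkt}. By Lemma~\ref{lemma:kkt}, one has
$X=\Pi(\lambda A)$ provided that all the margins of $X$ are $1$.

\subsubsection{The margins}

One has $0\le p(r_*)\le2/3$, and every potential other than those of
$r_*$ and $c_*$ has modulus at most $1/6$. Since $\lambda>5/6$, the
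matrix $X$ vanishes on every non-edge except $r_*c_*$. The margins inside
the wires and in the all-ones block are thus $1$. Both edges of a diode
$\{\alpha,\alpha'\}$ carry its current $(P_\alpha+P_{\alpha'})_+$.

At $r_{v\sigma}$, and also at $c_{v\sigma}$, the margin is
$$q\beta+\frac{2gP_{v\sigma}+(q-g)(P_{v+}+P_{v-})}\rho+J_{v\sigma},$$
which is $1$ by~\eqref{eq:cell}. At $r_1$ and $c_1$ the margin is
$$(q-1)(\beta+2a/\rho)+aJ_1^\circ ,$$
which is $1$ by the choice of $a$.

Suppose that there is a second source. The edges $r_2c_*$ and $r_*c_2$
carry $(1+\lambda+2P_2)/3$. The non-edge $r_*c_*$ carries
$$2p(r_*)-\lambda=(2-\lambda-2P_2)/3>0 .$$
So the margins at $r_*$ and $c_*$ are $1$. At $r_2$ and $c_2$ the margin
is
$$\frac{1+\lambda+2P_2}3+(m+1)\Bigl(\beta+\frac{2P_2}\rho\Bigr)+J_2 .$$
Since $3(m+1)\beta=1+2\beta$, this is $1$ by~\eqref{eq:lambda}. Thus
$X=\Pi(\lambda A)$, and $X$ displays the equilibrium. This proves~(1).

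\subsubsection{The parameter}

In case~(2), the number $\lambda=\lambda(\theta)$ depends continuously on
$\theta$. The outer edges of the wires at $r_1$ and $r_2$ carry
$\beta+2P_1/\rho$ and $\beta+2P_2/\rho$. So the matrix $\Pi(\lambda A)$
determines $\theta=P_2/P_1$, and the map $\lambda(\theta)$ is injective.
\qed

\section{Further Questions}\label{sec:questions}

\begin{question}
The largest possible number of breakpoints lies between $2^{\Omega(n)}$
and $2^{O(n\log n)}$. Is the logarithm necessary?
\end{question}

\begin{question}
Theorem~\ref{thm:plane} applies in every dimension at least two. Is the
number of breakpoints polynomial in $n$ for squared distances between
points on a line?
\end{question}

\end{document}
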